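\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\kl}{D_{\mathrm{KL}}}
\newcommand{\HC}{\mathrm{HC}}

\title{Jointly Differentially Private Packing without Large Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known jointly differentially private packing algorithms need many copies of every resource. We remove this requirement. For $n$ agents who each demand one bundle, any number of resources, and any supplies, we give an $\epsilon$-jointly differentially private algorithm that is always feasible and is an $O(\log^2 n/\epsilon)$-approximation. We prove a matching lower bound, even for approximate privacy. Our main theorem shows that a polylogarithmic loss suffices for \emph{every} allocation problem with a downward-closed constraint: if each agent has a private menu of $K$ bundles, from an arbitrary universe, the ratio is $O(\log n\log^5(nK)/\epsilon)$. Like the exponential mechanism, the algorithms are generic and in general inefficient.
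\end{abstract}

\section{Introduction}

Suppose a clinic must schedule $n$ patients. Each patient can be treated in a few ways, and each way occupies certain doctors and machines at certain hours. The clinic wants a conflict-free schedule of large total value. One patient, Alice, fears that the others will compare their appointments, notice which specialist was unavailable, and infer her diagnosis. If there were thousands of interchangeable specialists, the clinic could hide her by leaving a random number of them idle. But there is only one of each. \emph{Can the clinic protect Alice and still produce a good schedule?}

The protection that Alice asks for is joint differential privacy~\cite{KPRU}: what the other agents receive, taken together, should reveal little about her data. Hsu et al.~\cite{HHRRW} initiated the study of allocation under this constraint, and later works extended it to packing and convex programs~\cite{HHRW,CLRRW,HZ18,HZ19,CC}. In particular, Huang and Zhu~\cite{HZ19} solve packing problems with $m$ resources up to an additive error $\alpha n$, in time linear in $n$, when every resource has supply $\tilde O(\sqrt m/(\alpha\epsilon))$.

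These algorithms publish a private signal, typically a price for each resource, and let the agents respond to it. They need convexity for good prices to exist, and a large supply to absorb the noise. They give no guarantee for unique goods, or for combinatorial constraints such as those of the clinic. It is known that constant supply rules out additive error $o(n)$~\cite{HHRRW}, and the literature has since concentrated on how much supply is enough. That lower bound, however, leaves a more basic question unanswered:

\begin{quote}\em
Which allocation problems have jointly differentially private approximation algorithms when nothing is assumed about the supply, and how much welfare does privacy cost?
\end{quote}

\subsection{Our Contributions}

We show that all downward-closed problems do. The only requirement is that a feasible allocation remains feasible when an agent is dropped from it.

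\begin{theorem}\label{thm:main}
Consider any downward-closed allocation problem with $n$ agents, each holding a private menu of at most $K$ bundles with arbitrary nonnegative values. For every $0<\epsilon\le1$, there is an $\epsilon$-jointly differentially private algorithm such that:
\begin{enumerate}
\item its output is always a feasible integral allocation;
\item it is an $O(\log n\cdot\log^5(nK)/\epsilon)$-approximation in expectation.
\end{enumerate}
\end{theorem}

There is no additive error. The ratio does not depend on the number of resources, their supplies, the range of the values, or the universe of bundles, which may be infinite. In the packing model of~\cite{HZ19}, where $K=1$, we determine the best ratio up to a constant factor.

\begin{theorem}\label{thm:tight}
Let $K=1$.
\begin{enumerate}
\item The ratio in Theorem~\ref{thm:main} can be improved to $O(\log^2n/\epsilon)$.
\item Let $n^{-1/8}\le\epsilon\le1$ and $\delta\le1/n$. Every $(\epsilon,\delta)$-jointly differentially private packing algorithm that is feasible with probability at least $1-1/n$ has ratio $\Omega(\log^2n/\epsilon)$. This holds with at most $n^2$ resources of unit supply, demands in $\{0,1\}$, and values in $[0,1]$.
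\end{enumerate}
\end{theorem}

Table~\ref{tab:summary} compares these results with earlier ones. When the supply is large, the earlier algorithms remain preferable, since they are efficient and have small additive error. Ours determine what privacy permits regardless of running time. Polynomial time is out of reach at this generality even without privacy, because unit-supply packing contains maximum independent set~\cite{Zuckerman}. For $K>1$ we do not know the best exponent of the logarithm.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
Reference & Problem & Min Supply & Welfare & Privacy\\\hline
\cite{HHRRW} & Matching & $\tilde O(1/(\alpha^3\epsilon))$ & $\opt-\alpha n$ & $\epsilon$\\\hline
\cite{HZ18,HZ19} & Packing & $\tilde O(\sqrt m/(\alpha\epsilon))$ & $\opt-\alpha n$ & $(\epsilon,\delta)$\\\hline
\textbf{Theorem~\ref{thm:tight}} & Downward-closed, $K=1$ & none & $\Omega(\epsilon\,\opt/\log^2n)$, tight & $\epsilon$\\\hline
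\textbf{Theorem~\ref{thm:main}} & Downward-closed & none & $\Omega(\epsilon\,\opt/\log^6(nK))$ & $\epsilon$\\\hline
\end{tabular}
\caption{Guarantees under joint differential privacy. The first two rows assume values in $[0,1]$ and run in polynomial time.}
\label{tab:summary}
\end{table}

What replaces the prices? No public signal can (Section~\ref{sec:further}). We start instead from the hard-core distribution, which picks a feasible set $X$ with probability proportional to $\lambda^{|X|}$. If each agent has one bundle, her presence changes the weight of any allocation to the others by a factor of at most $1+\lambda$. This leads to the first part of Theorem~\ref{thm:tight}.

Menus are the main difficulty. The factor becomes $1+\lambda K$, so the same argument loses a factor $K$ in welfare. The agents must first learn which of their bundles to propose, and the right proposals depend on everyone else's data. We show that good proposals can be described by short \emph{advice}, consisting of a few bundles from the agents' own menus. This advice is itself sensitive: one bundle in it can change everybody's proposals. We therefore keep it hidden, and weigh each vector of proposals by how well advice can explain it \emph{after an adversary has paid to ban agents from the advice}. The bans give privacy directly. The core of the proof is that they do little harm. The proposal distribution that maximizes a suitable sum of welfare and entropy can be approximately recovered from advice, whichever small set of agents is banned.

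\subsection{Related Work}

Differential privacy is due to Dwork et al.~\cite{DMNS}. Its generic optimization tool, the exponential mechanism~\cite{MT}, needs a data-independent set of outputs, which allocation problems lack. The closest earlier generic result for joint privacy is by Cummings et al.~\cite{CLRRW}. They obtain private algorithms for problems that can be coordinated by a short public message, such as convex programs with few coupling constraints. Our advice follows their idea, but it exists for every downward-closed problem and cannot be made public. Recent works treat convex allocation~\cite{CC}, online allocation with growing budgets~\cite{YZMR}, and edge-private $b$-matching with logarithmic capacities~\cite{DLLZ}. We know of no earlier jointly private polylogarithmic approximation for general packing with unit supply.

Downward-closed constraints have been studied for secretary and prophet problems~\cite{BIK,Rubinstein,RS,Zhang}, where ratios of about $\log^2n$ also arise. Grouping values by scale is standard there. Our lower bound combines a selection gadget like that of~\cite{BIK}, a group privacy argument as in~\cite{HT}, and geometric layers in the spirit of~\cite{RS}. Aminian et al.~\cite{ANN} use Gibbs distributions on feasible sets for online contention resolution.

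The proof of Theorem~\ref{thm:main} draws on three further ideas. The bans are a form of Lipschitz extension, as used in graph privacy~\cite{BBDS,KNRS}. Describing an entropy maximizer by a few gradients comes from nonlinear large deviations~\cite{CD,Eldan} and regularity lemmas~\cite{TTV}. Sparsifying a mixture of sample-based predictors is familiar from sample compression~\cite{MY}.

\section{Model}

\paragraph*{Allocation Problems}
There are $n\ge2$ agents, indexed by $[n]=\{1,\dots,n\}$, and a set $\Omega$ of bundles. An allocation is a subset of $[n]\times\Omega$ with at most one pair per agent. A public nonempty family of allocations is called \emph{feasible}, and we assume that subsets of feasible allocations are feasible. The data of an agent is her \emph{menu}: a list of at most $K$ distinct bundles, each with a nonnegative value. Both $n$ and $K$ are public.

We call the entries of the menus \emph{options}. In a dataset $\D$, let $E_i$ be the set of options of agent $i$, and let $E$ be their disjoint union. Whether a set of options is feasible depends only on the menus of their owners. Each agent first deletes any option that is infeasible on its own. This involves only her own data, so we may assume that all singletons are feasible.

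An algorithm outputs a set $X\subseteq E$, and each agent learns which of her options, if any, is in $X$. It is a \emph{$\gamma$-approximation} if the expected total value of $X$ is at least $\opt/\gamma$ on every dataset, where $\opt$ is the largest value of a feasible set.

In \emph{packing}, $\Omega=[0,1]^m$, and an allocation is feasible if its bundles sum to at most the supply in every coordinate. Maximum-weight bipartite matching is the case of unit supplies and unit-vector bundles.

\paragraph*{Joint Differential Privacy}
Write $X_{-i}=X\setminus E_i$.

\begin{definition}[\cite{KPRU}]
An algorithm $\A$ is $(\epsilon,\delta)$-jointly differentially private if, whenever $\D$ and $\D'$ differ only in the menu of agent $i$, every family $\mathcal S$ of allocations satisfies
\[
\Pr[\A(\D)_{-i}\in\mathcal S]\le e^{\epsilon}\,\Pr[\A(\D')_{-i}\in\mathcal S]+\delta .
\]
We omit $\delta$ when it is $0$.
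\end{definition}

\section{Technical Preliminaries}

For $Y\subseteq E$, let $\rho(Y)$ be the size of a largest feasible subset of $Y$. By downward closure, adding an option to $Y$ increases $\rho(Y)$ by $0$ or $1$.

\subsection{Reduction to Unit Values}

\begin{definition}
An algorithm $\A$ is \emph{$\eta$-gentle} if it always outputs a feasible set, and the following holds for every dataset $\D$ and agent $i$. Agent $i$ is served with probability at most $\eta$. Moreover, if $\D'$ is obtained by emptying her menu, then $\Pr[\A(\D)_{-i}=S]$ and $\Pr[\A(\D')=S]$ are within a factor $e^\eta$ of each other for every $S$.
\end{definition}

A fixed mixture of $\eta$-gentle algorithms is $\eta$-gentle.

\begin{lemma}\label{lem:weights}
Suppose $\A$ is an $\eta$-gentle $\gamma$-approximation for datasets in which all values are $1$. Then there is an always feasible, $2\eta$-jointly differentially private $O(\gamma\log n)$-approximation for arbitrary values.
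\end{lemma}

\begin{proof}
Let $H=\lceil\log_2n\rceil+2$, and let $w_i$ be the largest value of agent $i$, or $0$ if her menu is empty. For each integer $\ell$, let $c_\ell$ count the agents with $w_i\ge2^{\ell+H}$. Form a unit-value dataset $\D^\ell$ in which these agents have empty menus, and the others keep their options of value at least $2^\ell$. Output each nonempty set $S$ with probability
\[
\frac1{4H}\sum_{\ell}e^{-\eta c_\ell}\,\Pr[\A(\D^\ell)=S],
\]
and output $\emptyset$ otherwise. There are $c_{\ell-H}-c_\ell$ nonempty menus in $\D^\ell$, and $\min\{1,y\}\le2(1-e^{-y})$ for $y\ge0$. Hence the probabilities of the nonempty sets sum to at most
\[
\frac1{4H}\sum_\ell e^{-\eta c_\ell}\min\{1,\eta(c_{\ell-H}-c_\ell)\}
\le\frac1{2H}\sum_\ell\big(e^{-\eta c_\ell}-e^{-\eta c_{\ell-H}}\big)\le\frac12 .
\]

For privacy, empty the menu of agent $i$. For each $\ell$, this either lowers $c_\ell$ by one and leaves $\D^\ell$ unchanged, or leaves $c_\ell$ unchanged and empties her menu in $\D^\ell$. So $\Pr[X_{-i}=S]$ changes by a factor of at most $e^\eta$ for each $S\ne\emptyset$. Let $p,p'\le1/2$ be the two probabilities that $X_{-i}\neq\emptyset$, in either order. Then $p-p'\le\eta p\le\eta(1-p)$, and so $1-p'\le e^\eta(1-p)$. Replacing a menu amounts to emptying it and refilling it, which gives privacy parameter $2\eta$.

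For utility, let $2^\tau\le\max_iw_i<2^{\tau+1}$, so that $c_\ell=0$ for all $\ell>\tau-H$. In an optimal solution, the options of value below $2^{\tau-H+1}$ contribute at most $2^{\tau-1}\le\opt/2$. Rounding the other values down to powers of two shows that
$\sum_{\ell>\tau-H}2^\ell\,\opt(\D^\ell)\ge\opt/4$.
The expected value is therefore at least $\opt/(16H\gamma)$.
\end{proof}

\subsection{Hard-core Distributions}

For $Y\subseteq E$ and $\lambda>0$, let $\HC_\lambda(Y)$ pick each feasible $X\subseteq Y$ with probability $\lambda^{|X|}/Z_\lambda(Y)$, where $Z_\lambda(Y)$ is the normalizing constant.

\begin{lemma}\label{lem:hc}
Let $X\sim\HC_\lambda(Y)$.
\begin{enumerate}
\item Let $y=|Y\cap E_i|$. Agent $i$ is served with probability at most $\lambda y$, and the distribution of $X_{-i}$ is pointwise within a factor $1+\lambda y$ of $\HC_\lambda(Y_{-i})$.
\item For $0<\lambda_0<\lambda$, we have $\E|X|\ge\big(\rho(Y)\ln(1+\lambda)-\lambda_0|Y|\big)/\ln(\lambda/\lambda_0)$.
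\end{enumerate}
\end{lemma}

\begin{proof}
For a feasible $S\subseteq Y_{-i}$, the sets $X$ with $X_{-i}=S$ have total weight $\lambda^{|S|}(1+\lambda y_S)$, where $y_S\le y$ counts the options in $Y\cap E_i$ that can be added to $S$. Thus every weight, and hence also the normalizing constant, is multiplied by a number in $[1,1+\lambda y]$. Given $X_{-i}=S$, agent $i$ is served with probability at most $\lambda y_S$. This proves the first claim.

The function $t\mapsto\ln Z_{e^t}(Y)$ is convex, and its derivative at $\ln\lambda$ is $\E|X|$. The second claim follows from $Z_\lambda(Y)\ge(1+\lambda)^{\rho(Y)}$ and $Z_{\lambda_0}(Y)\le e^{\lambda_0|Y|}$.
\end{proof}

Taking $\lambda=1$ and $\lambda_0=(\ln2)/8$, and using $\E|X|\ge0$, we obtain
\begin{equation}\label{eq:hc}
\E_{X\sim\HC_1(Y)}|X|\ge\tfrac14\big(\rho(Y)-|Y|/8\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tight}, part 1]
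Let $\eta=\epsilon/2$. When $K=1$, sampling from $\HC_\eta(E)$ is $\eta$-gentle. Lemma~\ref{lem:hc} with $\lambda_0=\eta/(4n)$ gives expected size at least $\eta\,\rho(E)/(4\ln(4n))$. Now apply Lemma~\ref{lem:weights}.
\end{proof}

\section{Our Algorithm}

By Lemma~\ref{lem:weights}, it suffices to design an $\eta$-gentle algorithm for unit values, with $\eta=\epsilon/2$. It is given as Algorithm~\ref{alg:main}, and uses the public parameters
\[
N=nK,\quad M=4(1+\ln N),\quad J=\lceil128M^2\rceil,\quad
\sigma=\frac{\eta}{20M},\quad \beta=18M\sigma,\quad q=\frac{\sigma}{40M^2J}.
\]
In particular $q=\Omega(\eta/\log^5N)$. We now define its components.

\medskip\noindent\textbf{Proposals:~}
A \emph{profile} is a vector $\kappa\in\R_{\ge0}^E$ with $\sum_{o\in E_i}\kappa_o\le1$ for each $i$. It gives each agent a distribution over her options and a null option $\bot_i$, which has the remaining mass $\kappa_{\bot_i}$. Write $|\kappa|=\sum_{o\in E}\kappa_o$. Let $P_\kappa$ be the distribution of a \emph{proposal vector} $x\in\mathbf Z_{\ge0}^E$ whose coordinates are independent Poisson variables with means $\sigma\kappa_o$. Each $\theta\in\R^E$ defines a profile
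\[
\kappa^\theta_o=\frac{e^{\theta_o}}{N+\sum_{o'\in E_i}e^{\theta_{o'}}}\qquad(o\in E_i).
\]

\medskip\noindent\textbf{Advice:~}
A \emph{test} is a pair $(T,s)$ with $T\subseteq E$ and $s\in\{0,1\}$. It gives each option $o$ the grade
\[
g_{T,s}(o)=\rho(T\cup\{o\})-\rho(T)-2s\ \in[-2,1].
\]
So it favors options that are still useful in the presence of the competitors $T$. The bit $s$ discourages all proposals at once. An \emph{advice string} $z$ is a sequence of $J$ tests $(T_j,s_j)$. Define
\[
\theta^z=\frac MJ\sum_{j=1}^Jg_{T_j,s_j},\qquad |z|=\sum_{j=1}^J|T_j|,\qquad \pi(z)=6^{-J}N^{-|z|},
\]
and abbreviate $\kappa^z=\kappa^{\theta^z}$ and $P_z=P_{\kappa^z}$. Since $\sum_TN^{-|T|}\le(1+1/N)^N<3$, we have $\sum_z\pi(z)\le1$. Since $-2M\le\theta^z_o\le M$ and $2N\le e^M$, we also have
\begin{equation}\label{eq:floor}
\kappa^z_o\ge e^{-4M}\quad\text{for every option $o$, including the null options.}
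\end{equation}

\medskip\noindent\textbf{Bans:~}
We say that $z$ \emph{avoids} $B\subseteq[n]$ if none of its sets $T_j$ contains an option of an agent in $B$. The weight of a proposal vector is
\begin{equation}\label{eq:W}
W(x)=\min_{B\subseteq[n]}\ e^{\beta|B|}\sum_{z\text{ avoids }B}\pi(z)P_z(x).
\end{equation}
Banned agents still make proposals; they are only excluded from the advice. We have $W(x)>0$, because all the sets $T_j$ may be empty. Taking $B=\emptyset$ shows that $\sum_xW(x)\le1$.

\medskip\noindent\textbf{Score:~}
Given $x$, take $x_o$ copies of each option $o$, and keep each copy independently with probability $q/\sigma$. Let $Y(x)$ be the set of options with a kept copy. Motivated by~\eqref{eq:hc}, we use the bounded score
\[
R(x)=\frac\sigma q\,\E\big[\rho(Y(x))-|Y(x)|/8\big].
\]

\begin{algorithm}[t]
\caption{Private Allocation with Hidden Advice}\label{alg:main}
\begin{algorithmic}[1]
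\Statex\textbf{Input:} A dataset with unit values, and a parameter $0<\eta\le1$.
\State Toss a fair coin.
\If{it shows heads} \Comment{main branch}
\State Draw $x$ with probability proportional to $W(x)e^{R(x)}$.
\State Draw the set $Y(x)$, and then $X\sim\HC_1(Y(x))$.
\Else \Comment{handles datasets with a small optimum}
\State Let $Y$ contain the first option of each nonempty menu, and draw $X\sim\HC_\eta(Y)$.
\EndIf
\Statex\textbf{Output:} $X$, of which agent $i$ sees only $X\cap E_i$.
\end{algorithmic}
\end{algorithm}

\section{Utility}\label{sec:utility}

Let $k=\rho(E)$ be the optimum, and assume $k\ge1$. We find a profile $\kappa^*$ whose proposals have a high score, and show that $W$ is not much smaller than $P_{\kappa^*}$ on typical proposals.

For profiles $\kappa,\kappa'$, let $\kl(\kappa\|\kappa')$ be the sum, over the agents, of the KL divergences between their two distributions, null options included. Define
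\[
I(\kappa)=\sum_{i}\Big(\kappa_{\bot_i}\ln\kappa_{\bot_i}+\sum_{o\in E_i}\kappa_o\ln(N\kappa_o)\Big),
\qquad
\Lambda(\theta)=\sum_i\ln\Big(1+\frac1N\sum_{o\in E_i}e^{\theta_o}\Big).
\]
Direct calculation gives $\nabla\Lambda(\theta)=\kappa^\theta$ and, agent by agent,
\begin{equation}\label{eq:fenchel}
\kl(\kappa\|\kappa^\theta)=I(\kappa)+\Lambda(\theta)-\langle\theta,\kappa\rangle .
\end{equation}
Setting $\theta=0$ shows that each agent contributes at least $-K/N=-1/n$ to $I(\kappa)$. Hence
\begin{equation}\label{eq:I}
-1\le I(\kappa)\le|\kappa|\ln N .
\end{equation}

\subsection{The Target Profile}

Let $Y_\kappa$ contain each option $o$ independently with probability $1-e^{-q\kappa_o}$. This is the distribution of $Y(x)$ when $x\sim P_\kappa$. Let $F(\kappa)=\E[\rho(Y_\kappa)]/q$. Then
\begin{equation}\label{eq:grad}
\frac{\partial F}{\partial\kappa_o}
=e^{-q\kappa_o}\,\E\big[\rho(Y_\kappa\cup\{o\})-\rho(Y_\kappa\setminus\{o\})\big]
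=\E\big[\rho(Y_\kappa\cup\{o\})-\rho(Y_\kappa)\big]\in[0,1].
\end{equation}
In particular $F(\kappa)\le|\kappa|$. Define
\[
G(\kappa)=F(\kappa)-2\max\{|\kappa|-k,0\},\qquad \Phi(\kappa)=M\,G(\kappa)-I(\kappa).
\]
Let $\kappa^*$ maximize the continuous function $\Phi$ over all profiles, and write $P_*=P_{\kappa^*}$. The maximizer need not be unique or stable, and it is used only in the analysis.

\begin{lemma}\label{lem:target}
We have $|\kappa^*|\le3k/2$ and $\E_{x\sim P_*}R(x)\ge5\sigma k/16$.
\end{lemma}

\begin{proof}
The indicator vector of an optimal solution has $G=k(1-e^{-q})/q\ge3k/4$ and $I=k\ln N$. Comparing $\kappa^*$ with it and using~\eqref{eq:I}, we get
\[
M\,G(\kappa^*)\ge3Mk/4-k\ln N-1\ge Mk/2 .
\]
So $F(\kappa^*)\ge k/2$. Also $G(\kappa)\le2k-|\kappa|$ for all $\kappa$, which gives $|\kappa^*|\le3k/2$. Finally,
$\E_{P_*}R\ge\sigma\big(F(\kappa^*)-|\kappa^*|/8\big)\ge5\sigma k/16$.
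\end{proof}

\subsection{Robust Advice Lemma}

The next lemma is the main step. It says that the same target can be described without using the bundles of any given set of agents, at a cost proportional to the size of that set.

\begin{lemma}\label{lem:robust}
For every $B\subseteq[n]$, there is a random advice string $z$ that avoids $B$ and satisfies
\[
\E|z|\le2qkJ\qquad\text{and}\qquad\E\,\kl(\kappa^*\|\kappa^z)\le6M|B|+k/48 .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:floor}, each agent in $B$ contributes at most $4M$ to the divergence, whatever $z$ is. It remains to bound the contribution of the other agents by $2M|B|+k/48$. For the rest of the proof, we restrict all vectors, as well as $\Lambda$ and $\kl$, to these agents. When evaluating $\Phi$, we extend profiles by zeros and keep the original $k$.

Let $\kappa$ be the restriction of $\kappa^*$. Passing from $\kappa^*$ to $\kappa$ lowers $G$ by at most $|B|$, by~\eqref{eq:grad}, and raises $I$ by at most $|B|/n$. Since $\kappa^*$ is a maximizer,
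\begin{equation}\label{eq:nearopt}
\Phi(\kappa')-\Phi(\kappa)\le2M|B|\qquad\text{for every profile }\kappa' .
\end{equation}

Call a distribution $\nu$ over tests \emph{admissible} if its sets $T$ contain no option of an agent in $B$, and $\E_\nu|T|\le2qk$. The vectors $M\,\E_\nu[g_{T,s}]$ with $\nu$ admissible form a nonempty compact convex set $\Theta$. Let $\theta\in\Theta$ minimize $\kl(\kappa\|\kappa^\theta)$, and put $\kappa'=\kappa^\theta$. By~\eqref{eq:fenchel}, the gradient at $\theta$ is $\kappa'-\kappa$, so $\langle\theta'-\theta,\kappa'-\kappa\rangle\ge0$ for all $\theta'\in\Theta$. Applying~\eqref{eq:fenchel} to $\kappa'$ gives $\Lambda(\theta)=\langle\theta,\kappa'\rangle-I(\kappa')$. Therefore, for every $\theta'\in\Theta$,
\begin{equation}\label{eq:key}
\kl(\kappa\|\kappa')=I(\kappa)-I(\kappa')+\langle\theta,\kappa'-\kappa\rangle
\le I(\kappa)-I(\kappa')+\langle\theta',\kappa'-\kappa\rangle .
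\end{equation}

We use this inequality twice. First take the test $(\emptyset,1)$, which gives every option the grade $-1$. Then \eqref{eq:key} and~\eqref{eq:I} give $M(|\kappa'|-|\kappa|)\le|\kappa|\ln N+1$. Since $|\kappa|\le3k/2$, it follows that $|\kappa'|\le2k$.

Next, draw $u$ uniformly from $[0,1]$, and let $\kappa(u)=(1-u)\kappa+u\kappa'$. Take $T=Y_{\kappa(u)}$, and let $s=1$ exactly when $|\kappa(u)|>k$. This distribution is admissible, because $|\kappa(u)|\le2k$. The function $u\mapsto G(\kappa(u))$ is Lipschitz, and by~\eqref{eq:grad} its derivative is $\langle\E[g_{T,s}\mid u],\kappa'-\kappa\rangle$ for almost every $u$. So the corresponding $\theta'$ satisfies $\langle\theta',\kappa'-\kappa\rangle=M(G(\kappa')-G(\kappa))$. Now \eqref{eq:key} and~\eqref{eq:nearopt} give
\[
\kl(\kappa\|\kappa')\le\Phi(\kappa')-\Phi(\kappa)\le2M|B| .
\]

Finally, let $z$ consist of $J$ independent tests from an admissible distribution that represents $\theta$. Then $z$ avoids $B$, $\E|z|\le2qkJ$, and $\E\,\theta^z=\theta$. The grades lie in an interval of length $3$, so Hoeffding's lemma gives
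\[
\E\,e^{\theta^z_o}\le e^{\theta_o+9M^2/(8J)}\le(1+1/96)\,e^{\theta_o}.
\]
By Jensen's inequality,
\[
\E\,\Lambda(\theta^z)\le\Lambda(\theta)+\sum_{i\notin B}\ln\Big(1+\frac1{96}\sum_{o\in E_i}\kappa'_o\Big)\le\Lambda(\theta)+\frac k{48}.
\]
By~\eqref{eq:fenchel}, we conclude that $\E\,\kl(\kappa\|\kappa^z)\le\kl(\kappa\|\kappa')+k/48\le2M|B|+k/48$.
\end{proof}

\subsection{A Uniform Likelihood Bound}

The set $B$ in~\eqref{eq:W} is chosen after $x$ is known, and there are too many such sets for a union bound. We take the union bound over advice strings instead.

\begin{lemma}\label{lem:uniform}
We have $\E_{x\sim P_*}\,\xi(x)\le0$, where
\[
\xi(x)=\max_z\Big\{\ln\frac{P_*(x)}{P_z(x)}-3\sigma\kl(\kappa^*\|\kappa^z)-4M\ln\frac1{\pi(z)}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $t=1/(4M)$ and fix $z$. Put $u_o=\ln(\kappa^*_o/\kappa^z_o)$ and $d_o=\kappa^*_ou_o-\kappa^*_o+\kappa^z_o\ge0$, where terms with a factor $\kappa^*_o=0$ are read as $0$. Summing $d_o$ over all options, null ones included, gives $\kl(\kappa^*\|\kappa^z)$. The moment generating function of the Poisson distribution gives
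\[
\ln\E_{P_*}\Big(\frac{P_*(x)}{P_z(x)}\Big)^t=\sigma\sum_{o\in E}\Big(\kappa^*_o\big(e^{tu_o}-1-tu_o\big)+t\,d_o\Big).
\]
Let $\varphi(u)=e^{-u}-1+u$, so that $d_o=\kappa^*_o\varphi(u_o)$ when $\kappa^*_o>0$. We have $\varphi(u)\ge u^2/2$ for $u\le0$, and $\varphi(u)\ge u^2/(2+u)$ for $u\ge0$. Moreover, $tu_o\le1$ by~\eqref{eq:floor}. Hence
\[
e^{tu_o}-1-tu_o\le t^2u_o^2\le t^2(2+1/t)\,\varphi(u_o)\le2t\,\varphi(u_o).
\]
The logarithm above is thus at most $3t\sigma\kl(\kappa^*\|\kappa^z)$. Bounding the maximum by a sum gives $\E\,e^{t\xi}\le\sum_z\pi(z)\le1$, and Jensen's inequality completes the proof.
\end{proof}

\subsection{Approximate Optimality}

\begin{lemma}\label{lem:utility}
The output of Algorithm~\ref{alg:main} satisfies $\E|X|\ge3qk/128$.
\end{lemma}

\begin{proof}
It suffices to show that one of the two branches has expected size at least $3qk/64$. Suppose first that $qk<1$. In the second branch, $Y$ has at least $k$ options, so the output is nonempty with probability at least $\eta k/(1+\eta k)\ge\min\{1,\eta k\}/2\ge qk/2$.

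Now suppose $qk\ge1$, and consider the main branch. The random advice in Lemma~\ref{lem:robust} has
$\E\ln(1/\pi(z))\le2J+2qkJ\ln N\le MJqk/2$.
So for each $B$ there is a string $z_B$ that avoids $B$ and satisfies
\[
3\sigma\kl(\kappa^*\|\kappa^{z_B})+5M\ln\frac1{\pi(z_B)}
\le18M\sigma|B|+\frac{\sigma k}{16}+\frac52M^2Jqk=\beta|B|+\frac{\sigma k}8 .
\]
If $B$ attains the minimum in~\eqref{eq:W} for $x$, then $W(x)\ge e^{\beta|B|}\pi(z_B)P_{z_B}(x)$. Consequently, for every $x$ in the support of $P_*$,
\[
\ln\frac{P_*(x)}{W(x)}\le\xi(x)+\frac{\sigma k}8 .
\]
Let $Z=\sum_xW(x)e^{R(x)}$. By Jensen's inequality and Lemmas~\ref{lem:target} and~\ref{lem:uniform},
\[
\ln Z\ge\E_{P_*}\Big[R(x)-\ln\frac{P_*(x)}{W(x)}\Big]\ge\frac{5\sigma k}{16}-\frac{\sigma k}8=\frac{3\sigma k}{16}.
\]
The algorithm draws $x$ from $\mu=We^R/Z$. Since $\E_\mu e^{-R}=\sum_xW(x)/Z\le1/Z$, Jensen's inequality gives $\E_\mu R\ge\ln Z$. By~\eqref{eq:hc}, the expected size in this branch is at least $\frac q{4\sigma}\E_\mu R\ge3qk/64$.
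\end{proof}

\section{Privacy}

\begin{lemma}\label{lem:privacy}
Algorithm~\ref{alg:main} is $\eta$-gentle.
\end{lemma}

\begin{proof}
Both branches output feasible sets, and the second is $\eta$-gentle by Lemma~\ref{lem:hc}. Consider the main branch. Let $\D'$ be $\D$ with the menu of agent $i$ emptied, and mark its quantities with primes. Write a proposal vector for $\D$ as $(y,x')$, where $y$ consists of the coordinates in $E_i$, and let $|y|$ be their sum.

The advice strings of $\D'$ are exactly those of $\D$ that avoid $\{i\}$. For such a string $z$, the grades of the other agents' options are the same in both datasets. Thus $P_z(y,x')=P_z(y)P'_z(x')$, and under the marginal $P_z(y)$, the sum $|y|$ is Poisson with mean at most $\sigma$. We claim that, for every $x'$,
\begin{equation}\label{eq:sandwich}
W(0,x')\ge e^{-\sigma}W'(x')\qquad\text{and}\qquad\sum_ye^{2|y|}\,W(y,x')\le e^{\beta+7\sigma}W'(x').
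\end{equation}
For the first inequality, drop from each sum in~\eqref{eq:W} the strings that do not avoid $\{i\}$, and use $P_z(0)\ge e^{-\sigma}$. For the second, let $B$ attain the minimum in $W'(x')$. Using $B\cup\{i\}$ in~\eqref{eq:W} gives, for every $y$,
\[
W(y,x')\le e^{\beta+\beta|B|}\sum_{z\text{ avoids }B\cup\{i\}}\pi(z)P_z(y)P'_z(x').
\]
The claim follows because $\sum_ye^{2|y|}P_z(y)\le e^{\sigma(e^2-1)}\le e^{7\sigma}$.

The set $Y(y,x')$ is obtained from $Y(x')$ by adding at most $|y|$ options of agent $i$, and at most $|y|q/\sigma$ of them in expectation. Hence $R(y,x')\le R'(x')+|y|$. By Lemma~\ref{lem:hc}, also
\[
\Pr[X_{-i}=S\mid y,x']\le e^{|y|}\,\Pr[X'=S\mid x'].
\]
Both bounds are equalities when $y=0$. Define
$\Psi(S)=\sum_xW(x)e^{R(x)}\,\Pr[X_{-i}=S\mid x]$,
so that $\Pr[X_{-i}=S]=\Psi(S)/Z$. Then~\eqref{eq:sandwich} yields
\[
e^{-\sigma}\Psi'(S)\le\Psi(S)\le e^{\beta+7\sigma}\Psi'(S).
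\]
Summing over $S$ gives the same relation between $Z$ and $Z'$. So the two output probabilities are within a factor $e^{\beta+8\sigma}\le e^\eta$.

The lower bound used only the terms with $y=0$. Hence $\Pr[y=0]\ge e^{-\sigma}Z'/Z\ge e^{-\eta}$. Agent $i$ is served only if $y\neq0$, which has probability at most $\eta$.
\end{proof}

Theorem~\ref{thm:main} now follows from Lemmas~\ref{lem:weights}, \ref{lem:utility} and~\ref{lem:privacy}, since $1/q=O(\log^5(nK)/\epsilon)$.

\section{Lower Bounds}

We now prove part 2 of Theorem~\ref{thm:tight}. The instance has $\Theta(\log n)$ levels of equal worth. A private algorithm can collect the worth of only a constant number of levels, because the choices at later levels would reveal the conflicts of earlier agents. Within a level, it loses a further factor $\Theta(\log n/\epsilon)$, because it cannot locate the valuable groups.

\subsection{The Instance}

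Assume $n$ is large, and put
\[
L=\lfloor(\log_2n)/7\rfloor,\qquad Q=2^L,\qquad r=\lfloor(\ln Q)/\epsilon\rfloor .
\]
Then $2\le r\le Q$ and $\delta\le Q^{-7}$. Suppose two datasets differ in at most $r$ agents, and an event depends only on the outputs of the remaining agents. Changing the agents one at a time shows that its probabilities $p,p'$ on the two datasets satisfy
\begin{equation}\label{eq:group}
p\le e^{\epsilon r}(p'+r\delta)\le Qp'+Q^{-5}.
\end{equation}

Level $\ell\in[L]$ has $2^\ell$ \emph{slots}, each slot has $Q^3$ \emph{groups}, and each group has $r$ agents. There are at most $2Q^4$ groups, and they contain at most $2Q^5\le n$ agents. Any remaining agents have zero value and zero demands. Make the following random choices independently.
\begin{itemize}
\item Each group is \emph{full} with probability $Q^{-2}$, in which case all its members are active. Otherwise one uniformly random member is active. An active agent at level $\ell$ has value $2^{-\ell}$, and inactive agents have value $0$.
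\item For $\ell<\ell'$, each group at level $\ell$ \emph{blocks} each group at level $\ell'$ with probability $1-Q^{-1/2^{\ell'}}$.
\end{itemize}
There is one resource of unit supply for each pair of agents. If the two belong to different groups of one slot, both demand it. If they belong to different levels, the agent at the later level always demands it, and the other demands it exactly when her group blocks his. There are no other demands.

Call a group \emph{used} if one of its members is served. An allocation is feasible exactly when it uses at most one group per slot, and no used group blocks another. The set of groups that $g$ blocks affects only the data of the members of $g$.

\subsection{Analysis}

\noindent\textbf{The Optimum:~}
Go through the levels in order. In each slot, choose a full group that no previously chosen group blocks, if there is one. Fewer than $2^\ell$ groups are chosen before level $\ell$. Given those choices, each group at level $\ell$ qualifies independently with probability at least $Q^{-3}$. So each slot is filled with probability at least $1-1/e$, and $\E[\opt]\ge Lr/2$.

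\medskip\noindent\textbf{Few Groups Are Used:~}
Fix an algorithm as in the theorem. Let $U_\ell$ be $2^{-\ell}$ times the number of used groups at level $\ell$, and let $U=\sum_\ell U_\ell$. Call a group $g$ at level $\ell$ \emph{lucky} if $\sum_{\ell'>\ell}U_{\ell'}\ge6$ and $g$ blocks no used group. For a fixed instance, this event depends only on the outputs of agents outside $g$.

Suppose we gave the algorithm zero values and demands for the members of $g$. Its output would then be independent of the set that $g$ blocks. Given the output, $g$ would block no used group with probability $Q^{-\sum_{\ell'>\ell}U_{\ell'}}$, so it would be lucky with probability at most $Q^{-6}$. Applying~\eqref{eq:group} to each instance and averaging, we find that $g$ is lucky in the real run with probability at most $2Q^{-5}$. So the probability that some group is lucky is at most $4/Q$.

If the output is feasible and no group is lucky, then $U\le7$: the earliest used level contributes at most $1$, and since its used groups are not lucky, the later levels contribute less than $6$. Also $U\le L$ for every feasible output, and $U\le LQ^3$ always. Hence
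\[
\E[U]\le7+4L/Q+LQ^3/n\le8 .
\]

\noindent\textbf{Full Groups Contribute Little:~}
Let $i$ be a member of $g$, and let $a_i$ be the probability that she is served, given that she is the only active member of $g$. These conditioning events are disjoint for different members, and each has probability at least $1/(2Q)$. So $\sum_{i\in g}a_i\le2Q\,\Pr[g\text{ is used}]$. By~\eqref{eq:group}, applied to the other members, agent $i$ is served with probability at most $Qa_i+Q^{-5}$ given that $g$ is full. Therefore
\[
\sum_{i\in g}\Pr[g\text{ is full and }i\text{ is served}]\le Q^{-2}\sum_{i\in g}(Qa_i+Q^{-5})\le2\,\Pr[g\text{ is used}]+Q^{-6}.
\]
So the full groups contribute expected value at most $2\,\E[U]+1$. The other groups have one active member each, and contribute at most $\E[U]$. The expected value of the output is thus at most $25$, and the ratio is at least $Lr/50=\Omega(\log^2n/\epsilon)$. This completes the proof of Theorem~\ref{thm:tight}.\qed

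\subsection{Two Further Limitations}\label{sec:further}

\noindent\textbf{The Ratio Must Depend on $K$:~}
Let the bundles be labels, and require all served agents to receive the same label. Give $r$ agents uniformly random, sorted, unit-value menus of size $K$ that share one label and are otherwise disjoint. Then $\opt=r$. Given one menu alone, the shared label is uniform in it. Emptying the other menus shows that an $\epsilon$-jointly private algorithm gives each agent the shared label with probability at most $e^{\epsilon r}/K$. Any other label can serve only one agent, so an always feasible algorithm has expected value at most $1+re^{\epsilon r}/K$. Taking $r=\lfloor\min\{n,\sqrt K,(\ln K)/(2\epsilon)\}\rfloor$ shows that the ratio in Theorem~\ref{thm:main} must be $\Omega(\min\{n,\sqrt K,(\log K)/\epsilon\})$.

\medskip\noindent\textbf{A Public Signal Does Not Suffice:~}
In the billboard model~\cite{HHRRW}, the algorithm publishes an $\epsilon$-differentially private signal $y$, and the output of agent $i$ is a function $f_i$ of $y$ and her own data. Consider a single item and values in $\{0,1\}$. If the algorithm is always feasible, then $\sum_if_i(1,y)\le1$ almost surely when all values are $1$. Pure privacy preserves null events, so the same holds when all values are $0$. Some agent $i$ then has $\Pr[f_i(1,y)=1]\le1/n$. When she alone has value $1$, the expected welfare is at most $e^\epsilon/n$. (Dinitz et al.~\cite{DLLZ} make a similar observation for matchings.) The guarantees of Theorems~\ref{thm:main} and~\ref{thm:tight} therefore cannot be obtained in the billboard model.

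\end{document}
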